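\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=8mm}

\newcommand{\dM}{{\partial M}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\TT}{{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{sample}{Sample Theorem}
\newtheorem*{doubling}{Doubling and gluing without loss}
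\newtheorem*{applications}{Applications}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Boundary deformations with non-strict scalar curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the deformation principle of B\"ar-Hanke and Frerichs from the open condition $\scal>\sigma$ to the closed condition $\scal\geq\sigma$.
It holds for compact families of metrics, for non-compact boundaries and in any neighbourhood of the boundary, with one exception: a static region on which both the scalar and the mean curvature inequality are identities.
This exception cannot be removed.

For doubling and gluing there is no exception.
Every mean convex boundary can be made doubling, and every mean convex corner can be smoothed, by a local modification that loses nothing in the lower scalar curvature bound.
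\end{abstract}

\maketitle

\section{Introduction}
Along the boundary of a Riemannian manifold, a lower scalar curvature bound is compatible with almost any change of the second fundamental form that does not increase the mean curvature.
This observation goes back to Gromov-Lawson \cite{GL} and Almeida \cite{Almeida}.
B\"ar-Hanke \cite[Thm.~3.7]{BH} turned it into a deformation principle for families, and Frerichs extended it to non-compact boundaries \cite[Thm.~3.17]{F1} and, recently, to other open curvature conditions \cite{F2}.
All of these results need a \emph{strict} curvature inequality, because the constructions use up a little curvature.
The present paper treats the non-strict inequality.
In its simplest form, the result reads as follows.

\begin{sample}[See Theorem~\ref{main}]
Let $(M,g)$ be a Riemannian manifold of dimension $n\geq2$ with non-empty, possibly non-compact boundary, and let $k$ be a symmetric $(0,2)$-tensor field on $\dM$.
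Write $g_0$ for the induced metric and $H_g$ for the mean curvature of $\dM$.
Assume
\[
\scal_g\geq0\qquad\text{and}\qquad\tfrac1{n-1}\tr_{g_0}(k)\leq H_g,
\]
and that every component of $\dM$ contains one point at which one of these inequalities is strict.
Then $g$ can be deformed continuously, within any given neighbourhood of $\dM$, through metrics with $\scal\geq0$ and boundary metric $g_0$, to a metric whose second fundamental form is $k$.
\end{sample}

The full theorem is stronger in several respects.
\begin{enumerate}
\item[$\triangleright$] The lower bound may be any continuous function $\sigma$. For $\sigma=\scal_g$, the scalar curvature does not drop at any point.
\item[$\triangleright$] It applies to compact families, has a relative version, and preserves completeness and the quasi-isometry type.
\item[$\triangleright$] No strict inequality is needed on a component of the neighbourhood that carries no non-trivial non-negative static potential.
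\item[$\triangleright$] The final metric has $\scal>\sigma$ throughout the neighbourhood.
\end{enumerate}

One would like to have the Sample Theorem with no strictness assumption at all.
That statement is false, see Corollary~\ref{counter}.
However, the most important consequences of the principle do hold unconditionally, if the boundary metric is allowed to move slightly.

\begin{doubling}[See Theorem~\ref{free} and Corollary~\ref{glue}]
Every metric with $\scal\geq\sigma$ and $H\geq0$ can be deformed through such metrics to a doubling metric.
If two metrics with $\scal\geq\sigma$ are glued along isometric boundaries with $H_1+H_2\geq0$, then the result can be replaced by a smooth metric with $\scal\geq\sigma$.
Both modifications can be made arbitrarily $C^0$-small and confined to any neighbourhood of the boundary.
\end{doubling}

In Miao's smoothing \cite{Miao}, the scalar curvature only stays bounded below, and non-negativity is restored by a global conformal change.
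The theorem of Brendle-Marques-Neves \cite[Thm.~5]{BMN} is local, but assumes a strict jump of the mean curvature and loses an $\varepsilon$ of scalar curvature.
Jauregui \cite{J1,J2} and McCormick \cite{McC} preserve $\scal\geq0$ under additional hypotheses, such as positivity or non-staticity.
Cruz-Silva Santos \cite{CSS} increase a non-negative scalar curvature on complete manifolds with boundary by global deformations.

Our strategy is to make the inequality strict near the boundary and then to apply \cite[Thm.~3.17]{F1}.
That static potentials obstruct the first step is known from Bourguignon \cite{Bou}, Fischer-Marsden \cite{FM} and Corvino \cite{Cor}.
Sheng \cite{Sheng} proved a version of Corvino's theorem at the boundary, for single metrics under a genericity assumption and without fixing the boundary metric.
The main new ingredient here is Proposition~\ref{corrugation}: near \emph{any} boundary point of \emph{any} metric, the scalar curvature can be increased while the boundary metric stays fixed.
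For the hemisphere this is impossible to first order.
As in \cite{BMN}, we work to second order along a Lie derivative.
We choose it to be a high-frequency corrugation in the spirit of Nash \cite{Nash}, which makes the construction local and uniform in families.

\begin{applications}
\begin{enumerate}
\item[(1)] (Corollary~\ref{spaces}) For a fixed boundary metric, the space of metrics with $\scal>\sigma$ and $\II=k$ is weakly homotopy equivalent to the space of non-exceptional metrics with $\scal\geq\sigma$ and $H\geq\frac1{n-1}\tr(k)$.
\item[(2)] (Corollary~\ref{geroch}) Let $n$ be a dimension in which the generalised Geroch conjecture holds, and let $M$ be connected with non-empty boundary. Then $M\#T^n$ has no complete metric with $\scal\geq0$ and $H\geq0$. This removes the additional assumptions made for this conclusion in \cite[Sec.~4.2]{F1}.
\end{enumerate}
\end{applications}

Two questions are left open.
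We do not decide which exceptional metrics satisfy the conclusion of Theorem~\ref{main}; some do and some do not (Remark~\ref{both}).
Moreover, the unconditional Theorem~\ref{free} is proved for single metrics only.

Section~2 constructs conformal barriers and relates them to static potentials.
Section~3 contains the corrugation and the two deformation theorems.
Section~4 gives the applications.

\section{Barriers and static potentials}
Fix a smooth manifold $M$ of dimension $n\geq2$ with non-empty boundary and a continuous function $\sigma\colon M\to\mathbb R$.
The space $\RR(M)$ of metrics and its subspaces $\RR_{>\sigma}(M)$ and $\RR_{\geq\sigma}(M)$, defined by scalar curvature bounds, carry the weak $C^\infty$-topology.
Open subsets of $M$ may contain boundary points, and $\mathring M=M\setminus\dM$.
A \emph{tensor} is a smooth symmetric $(0,2)$-tensor field.

In a geodesic collar we write $g=\dd t^2+g_t$.
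Dots denote $t$-derivatives, $g_0^{(\ell)}$ is the $\ell$-th one at $t=0$, and $h^\TT$ is the part of a tensor $h$ tangential to the slices.
As in \cite{F1}, $\II_g=-\frac12\dot g_0$ and $H_g=\frac1{n-1}\tr_{g_0}(\II_g)$.
For a tensor $k$ on $\dM$ we put $\bar k=\frac1{n-1}\tr_{g_0}(k)$.

Let $\Delta=\tr\nabla^2$.
For tensors $h$ with small $2$-jet $j^2h$,
\begin{equation}\label{taylor}
\scal_{g+h}=\scal_g+L_gh+Q_g(h)+O(|j^2h|^3),\qquad L_gh=-\Delta\tr h+\dv\dv h-\langle\Ric,h\rangle,
\end{equation}
where $Q_g$ is quadratic and $|Q_g(h)|\leq C(|h||\nabla^2h|+|\nabla h|^2+|h|^2)$.

For a smooth function $\rho\leq1$ and $A\geq1$, put $W=e^{-A/\rho}$ and $\mu=A^2\rho^{-4}W$ on $\{\rho>0\}$, and $W=\mu=0$ elsewhere.
Differentiating twice gives
\begin{equation}\label{W}
|W|+|\dd W|+|\nabla^2W-\mu\,\dd\rho^2|\leq C\mu/A
\end{equation}
with $C$ independent of $A$.
The constants in \eqref{taylor} and \eqref{W} are uniform on compact subsets of $M$ and of $\RR(M)$.

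\subsection{Barriers}
Conformal factors built from $W$ are a standard tool, compare \cite{BMN,J2}.
We need a version that keeps the $1$-jet along the boundary.
Let $\GG\subset\RR(M)$ be compact and put $\Lambda=6\max_{g\in\GG}|\scal_g|$, a continuous function on $M$.
Let $S\subset U\subset M$ be open.

\begin{definition}
A function $w\in C_c^\infty(U)$ is \emph{admissible} if $w\geq0$ and its $1$-jet vanishes along $\dM$.
It is an \emph{$S$-barrier} if, in addition, $\Delta_gw\geq\Lambda w$ on $M\setminus S$ for all $g\in\GG$.
It is \emph{strict} at $q$ if $\Delta_gw>\Lambda w$ at $q$ for all $g\in\GG$.
\end{definition}

For admissible $w\leq\frac12$, the metric $g^w:=(1-w)^{4/n}g$ has the same $1$-jet along $\dM$ as $g$.
For any admissible $w$ we write $E_g(w)=\frac{\dd}{\dd s}\big|_{s=0}\scal_{g^{sw}}$, which is linear in $w$.

\begin{lemma}\label{conformal}
Let $g\in\GG$ and let $w$ be admissible.
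At each point where $\Delta_gw\geq\Lambda w$, we have $E_g(w)\geq\Delta_gw$, and also $\scal_{g^w}\geq\scal_g+\Delta_gw$ if $w\leq\frac12$.
\end{lemma}
\begin{proof}
The conformal transformation law gives
\[
\scal_{g^w}=(1-w)^{-4/n}\Bigl(\scal_g+\frac{4(n-1)}n\frac{\Delta_gw}{1-w}+\frac{8(n-1)}{n^2}\frac{|\dd w|^2}{(1-w)^2}\Bigr).
\]
Since $0\leq(1-w)^{-4/n}-1\leq6w$, this is at least $\scal_g-\Lambda w+2\Delta_gw\geq\scal_g+\Delta_gw$.
Applying this to $sw$ gives the bound for $E_g(w)$.
\end{proof}

\begin{lemma}\label{barrier}
Suppose that $S$ meets every component of $U$.
Then for every compact $Z\subset U$ there is an $S$-barrier which is strict on $Z\setminus S$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the union of $S$ and the set of points at which some $S$-barrier is strict.
It is open.
Sums of barriers are barriers, so the assertion holds for compact $Z\subset\Omega$.
We show that $\Omega=U$, using the following observation.
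\begin{enumerate}
\item[$(*)$] If $v$ is admissible and $\Delta_gv\geq\Lambda v$ outside a compact set $Z\subset\Omega$ for all $g\in\GG$, then every point at which $v$ is strict lies in $\Omega$.
\end{enumerate}
Indeed, adding to $v$ a large multiple of a barrier that is strict on $Z\setminus S$ gives a barrier.

Let $q\in U\cap\mathring M$ lie in the closure of $\Omega$.
Choose a coordinate ball $\{|y-z|<R\}$, $R\leq1$, which contains $q$, has centre $z\in\Omega$ and has compact closure in $U\cap\mathring M$.
Put $\rho=R^2-|y-z|^2$.
By \eqref{W}, for large $A$ the function $W$ is strict on $\{\rho>0\}$ outside a small closed ball about $z$ contained in $\Omega$.
So $q\in\Omega$ by $(*)$.
By connectedness, $U\cap\mathring M\subset\Omega$.

Now let $q\in U\cap\dM$, and choose any coordinates $(t,x)$, $t\geq0$, centred at $q$.
Put $\rho=R^2-|x|^2-(t-\tau)^2$ with small $R>\tau>0$.
At $q$ we have $\dd\rho=2\tau\,\dd t$.
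Hence, if $R-\tau$ and $\delta>0$ are small, then $\langle\dd t,\dd\rho\rangle_g>0$ and $|\dd t|_g^2+t\Delta_gt>0$ on $\{\rho\geq0,\ t\leq\delta\}$ for all $g\in\GG$.
For large $A$, \eqref{W} shows that
\[
(\Delta_g-\Lambda)(t^2W)=t^2(\Delta_g-\Lambda)W+4t\langle\dd t,\dd W\rangle+2W(|\dd t|^2+t\Delta_gt)>0
\]
on $\{\rho>0,\ t\leq\delta\}$.
The set $\{\rho\geq0,\ t\geq\delta\}$ is a compact subset of $U\cap\mathring M\subset\Omega$.
Applying $(*)$ to $v=t^2W$ gives $q\in\Omega$.
\end{proof}

\subsection{Static potentials}
A \emph{static potential} is a solution of $L_g^*u=-(\Delta u)g+\nabla^2u-u\Ric=0$, or equivalently of
\begin{equation}\label{static}
\nabla^2u=u(\Ric-\kappa g),\qquad\kappa=\tfrac1{n-1}\scal_g.
\end{equation}
We recall some standard facts, see \cite{FM,Cor}.
By \eqref{static}, the pair $(u,\dd u)$ solves a linear ODE along every curve.
On a connected open set $U$, a static potential is therefore determined by its $1$-jet at any one point.
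A distributional solution on $U\cap\mathring M$ is smooth, because $\Delta u=-\kappa u$.
It extends smoothly to $U$, by integrating the ODE along normal geodesics.
If $u\geq0$ and $u\not\equiv0$, then $u>0$ on $U\cap\mathring M$, since the $1$-jet would vanish at an interior zero.
In that case $\scal_g$ is constant on $U$, because $\dv L_g^*u=-\frac12u\,\dd\scal_g$.

Let $H_g'$ be the linearisation of the mean curvature.
For a static potential $u$ and a compactly supported tensor $h$, Green's formula \cite[Prop.~2.2]{Sheng} reads
\begin{equation}\label{green}
\int_Mu\,L_gh=-\int_\dM\Bigl(2(n-1)\,u\,H_g'h+\langle u\,\II_g+\dot u\,g_0,h^\TT\rangle\Bigr).
\end{equation}

\begin{proposition}\label{alternative}
Let $g\in\GG$.
Let $U$ be open with finitely many components, and let $S\subset U$ consist of one open coordinate ball in each component, with compact closure in $U\cap\mathring M$.
Let $Z_0\subset U$ be compact.
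Let $V$ be a vector space of compactly supported tensors on $U$ which contains all those whose $1$-jet vanishes along $\dM$.
Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There are a compact set $Z$ with $Z_0\cup\cl(S)\subset Z\subset U$, an $S$-barrier $w$, and $h\in V$ supported in the interior of $Z$ relative to $M$, such that $E_g(w)+L_gh>0$ on $Z$.
\item[(b)] There is a static potential $u\geq0$, $u\not\equiv0$, on $U$ with $\int u\,L_gh=0$ for all $h\in V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that (a) fails.
Exhaust $U$ by relatively compact open sets $O_1\subset O_2\subset\cdots$ which contain $Z_0\cup\cl(S)$ and meet each component of $U$ in a connected set.
Fix $j$.
Put $Z=\cl(O_j)$ and $V_j=\{h\in V:\supp h\subset O_j\}$, and let $w$ be an $S$-barrier that is strict on $Z\setminus S$.

The affine subspace $E_g(w)+L_g(V_j)$ of $C^0(Z)$ misses the open convex cone of positive functions.
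By the Hahn-Banach theorem there is a non-zero positive Radon measure $m$ on $Z$ with
\[
\int E_g(w)\,\dd m\leq0\qquad\text{and}\qquad\int L_gh\,\dd m=0\quad\text{for all }h\in V_j.
\]
Since $E_g(w)>0$ on $Z\setminus S$ by Lemma~\ref{conformal}, we have $m(S)>0$.
On $O_j\cap\mathring M$, the measure $m$ solves $L_g^*m=0$.
Its density there is thus a static potential $u_j\geq0$, $u_j\not\equiv0$, which extends smoothly to $O_j$.

We claim that $m(O_j\cap\dM)=0$.
Take $\beta\in C_c^\infty(O_j\cap\dM)$ and $\zeta\in C_c^\infty([0,\infty))$ with $\zeta(t)=t^2$ near $0$.
For small $\varepsilon$, the tensor $h_\varepsilon=\varepsilon^2\zeta(t/\varepsilon)\beta g$ lies in $V_j$.
We have $L_g(\phi g)=-(n-1)\Delta\phi-\phi\,\scal_g$ for any function $\phi$.
Hence $L_gh_\varepsilon$ is uniformly bounded, equals $-2(n-1)\beta$ on $\dM$, and tends to zero pointwise on $\mathring M$ as $\varepsilon\to0$.
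Dominated convergence gives $\int_\dM\beta\,\dd m=0$, proving the claim.
It follows that $\int u_jL_gh=0$ for all $h\in V_j$.

Rescale $u_j$ so that the norms of its $1$-jets at the centres of the balls add up to $1$.
These $1$-jets define a norm on the finite-dimensional space of static potentials on each $O_i$.
So a subsequence of $(u_j)$ converges locally smoothly on $U$, and its limit satisfies (b).
\end{proof}

\section{The deformation principle}
Throughout this section, $K$ is a compact Hausdorff space.

\subsection{Trading mean curvature for scalar curvature}
The next proposition has no hypothesis on the metrics.
It makes no claim about the mean curvature, which changes by a small amount.

\begin{proposition}\label{corrugation}
Let $g\colon K\to\RR(M)$ be continuous and let $B$ be a neighbourhood of a point $p\in\dM$.
Then there is a continuous map $F\colon K\times[0,1]\to\RR(M)$ such that for all $\xi$ and $s$:
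\begin{enumerate}
\item[(a)] $F(\xi,0)=g(\xi)$, and $F(\xi,s)=g(\xi)$ outside a fixed compact subset of $B$;
\item[(b)] $F(\xi,s)_0=g(\xi)_0$;
\item[(c)] $\scal_{F(\xi,s)}\geq\scal_{g(\xi)}$ on $M$, with strict inequality at $p$ if $s>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose coordinates $x=(x_1,\dots,x_{n-1})$ on $\dM$ centred at $p$.
For small $r\in(0,\frac12)$, the normal exponential maps of the metrics $g(\xi)$ embed $\{0\leq t\leq2r,\ |x|\leq2r\}$ into $B$ and depend continuously on $\xi$, see \cite[Fact CN1]{F1}.
We work in these coordinates, so that $g=\dd t^2+g_t$, and we suppress $\xi$.
All objects below depend continuously on $\xi$, and all estimates are uniform in $\xi$.
Write $L=L_g$ and $Q=Q_g$, and let $\dd_x$ be the tangential differential.

\smallskip
\emph{Step 1: A gain that shortens the boundary.}
Let $\rho=r^2-|x|^2-t$, with $W$ and $\mu$ as in \eqref{W}.
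Choose cut-off functions $\chi(x)$ and $\psi(t)$ with values in $[0,1]$ and $\chi(0)=\psi(0)=1$, supported in $\{|x|\leq r/2\}$ and $\{t\leq r^2/2\}$ respectively.
Put
\[
T=\dd t^2+\chi^2\dd x_1^2,\qquad b=\sqrt W\chi\psi,\qquad Y=\supp b.
\]
Then $Y$ is a compact subset of $\{\rho>0\}$ that contains $p$ and is independent of $A$.
By \eqref{W},
\[
L(-WT)=\mu\bigl(\tr T\,|\dd\rho|^2-T(\nabla\rho,\nabla\rho)\bigr)+O(\mu/A).
\]
The bracket is at least $|\dd_x\rho|^2+\chi^2|\dd x_1|^2$, which is positive everywhere.
So there is $c>0$ such that, for all large $A$,
\begin{equation}\label{gain}
L(-WT)\geq2c\mu\qquad\text{and}\qquad\mu\geq A^2b^2.
\end{equation}
The $2$-jet of $WT$ is $O(\mu)$, and $\mu$ is bounded for fixed $A$.
Thus \eqref{taylor} gives
\begin{equation}\label{edge}
\scal_{g-\varepsilon WT}\geq\scal_g\qquad\text{for all small }\varepsilon\geq0.
\end{equation}
This deformation changes the boundary metric by $-\varepsilon b^2\dd x_1^2$.
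We will restore the lost length by a corrugation.

\smallskip
\emph{Step 2: Removing oscillating errors.}
Let $\Sy^m$ be the space of complex-valued functions or tensors $z$ that are supported in $Y$, depend continuously on $\xi$ and on a parameter $\lambda\geq1$, and satisfy $\|z\|_{C^\ell}=O(\lambda^m)$ for every $\ell$.
Put $\Sy^{-\infty}=\bigcap_m\Sy^m$ and, for $j=1,2$,
\[
\Sy^m_j=\{\mathrm{Re}(e^{ij\lambda x_1}z):z\in\Sy^m\}.
\]
We claim that for every function $f\in\Sy_j^m$ there is $v\in\Sy_j^{m-2}$ with
\begin{equation}\label{wkb}
L(v\,\dd t^2)-f\in\Sy^{-\infty}\qquad\text{and}\qquad v-\frac f{j^2\lambda^2|\dd x_1|^2}\in\Sy_j^{m-3}.
\end{equation}
Since $\dd t\perp\dd x_1$, we have
\[
L(e^{ij\lambda x_1}y\,\dd t^2)=j^2\lambda^2|\dd x_1|^2e^{ij\lambda x_1}(y-Py).
\]
Here $P$ is a differential operator whose coefficients are polynomials in $\lambda^{-1}$ without constant term, so it lowers the order $m$ by one.
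For $f=\mathrm{Re}(e^{ij\lambda x_1}z)$, put $y_0=z/(j^2\lambda^2|\dd x_1|^2)$ and $y=\sum_{\nu\geq0}\theta(\lambda/\lambda_\nu)P^\nu y_0$.
The function $\theta$ is a cut-off equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
The numbers $\lambda_\nu\to\infty$ are chosen so large that the $\nu$-th term has $C^\nu$-norm at most $2^{-\nu}\lambda^{m-1-\nu}$.
Then $y-\sum_{\nu<N}P^\nu y_0\in\Sy^{m-2-N}$ for all $N$.
Hence $v=\mathrm{Re}(e^{ij\lambda x_1}y)$ satisfies \eqref{wkb}.

\smallskip
\emph{Step 3: The corrugation.}
Put
\[
\varphi=\sqrt2\,\lambda^{-1}b\cos(\lambda x_1),\qquad X=\varphi\,\partial_t.
\]
The function $L(\varphi\dot g)-X(\scal_g)$ lies in $\Sy_1^1$.
Modulo $\Sy^0_1$, it equals $\lambda^2\varphi\,(|\dd x_1|^2\tr\dot g-\dot g(\nabla x_1,\nabla x_1))$.
By \eqref{wkb}, there is $v_1$ such that the tensor $\alpha=-\varphi\dot g+v_1\dd t^2$ satisfies
\begin{equation}\label{alpha}
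L\alpha=-X(\scal_g)+e,\qquad e\in\Sy^{-\infty},\qquad\alpha-\varphi T'\in\Sy_1^{-2},
\end{equation}
where $T'$ is a tensor depending only on $g$ and the coordinates.
In particular,
\[
|\nabla^\ell\alpha|\leq C\lambda^{\ell-1}b+O(\lambda^{\ell-2})\qquad\text{for }\ell=0,1,2,
\]
where $C$ is independent of $A$, although the error terms are not.
Consequently,
\begin{equation}\label{Qalpha}
|Q(\alpha)|\leq C_1b^2+O(\lambda^{-1})
\end{equation}
with $C_1$ independent of $A$.
We now fix $A$ so large that \eqref{gain} holds and $cA^2\geq C_1$.

For any tensor $h$,
\[
(\Lie_Xh)^\TT=\varphi\,\partial_t(h^\TT)+\dd_x\varphi\otimes h(\partial_t,\cdot)^\TT+h(\partial_t,\cdot)^\TT\otimes\dd_x\varphi.
\]
Together with $\Lie_Xg=\varphi\dot g+\dd\varphi\otimes\dd t+\dd t\otimes\dd\varphi$, this yields
\begin{equation}\label{tangential}
(\Lie_Xg+\alpha)^\TT=0,\qquad\bigl(\tfrac12\Lie_X^2g+\Lie_X\alpha\bigr)^\TT=\dd_x\varphi^2-\tfrac12\varphi\,\partial_t(\varphi\dot g).
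\end{equation}
Using $2\sin^2(\lambda x_1)=1-\cos(2\lambda x_1)$, we can write the last expression as $b^2\dd x_1^2+\Theta_0+\Theta_2$, with real tangential tensors $\Theta_0\in\Sy^{-2}$ and $\Theta_2\in\Sy_2^0$.
By \eqref{wkb}, there is $v_2\in\Sy_2^0$ with $L(v_2\dd t^2)-L\Theta_2\in\Sy^{-\infty}$.
Define
\[
\beta=-WT-\Theta_0-\Theta_2+v_2\dd t^2,\qquad h_1=\Lie_Xg+\alpha,\qquad h_2=\tfrac12\Lie_X^2g+\Lie_X\alpha+\beta.
\]
Then $L\beta=L(-WT)+O(\lambda^{-2})$.
By \eqref{tangential}, $h_1^\TT=0$ and $h_2^\TT=(b^2-W\chi^2)\dd x_1^2$, so both vanish at $t=0$.
Outside $Y$ we have $h_1=0$ and $h_2=-WT$.

Let $\Phi_a$ be the local flow of $X$ on $\mathring M$.
For fixed $\lambda$,
\[
\Phi_a^*(g+a\alpha+a^2\beta)=g+ah_1+a^2h_2+O(a^3).
\]
Scalar curvature commutes with pull-back.
Comparing the coefficients of $a$ and $a^2$, and using \eqref{alpha}, we obtain
\begin{align*}
Lh_1&=X(\scal_g)+L\alpha=e,\\
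Lh_2+Q(h_1)&=\tfrac12X^2(\scal_g)+X(L\alpha)+L\beta+Q(\alpha)=L\beta+Q(\alpha)-\tfrac12X^2(\scal_g)+X(e).
\end{align*}
By continuity, these identities hold up to the boundary.
Since $X$ differentiates only in $t$, we have $X^2(\scal_g)=O(\lambda^{-2})$.
Now \eqref{gain} and \eqref{Qalpha} give a constant $c'>0$ such that, for large $\lambda$,
\begin{equation}\label{second}
Lh_2+Q(h_1)\geq c\mu-O(\lambda^{-1})\geq c'\qquad\text{on }Y.
\end{equation}

\smallskip
\emph{Step 4: The amplitude.}
The function
\[
a(\lambda)=e^{-\lambda}+\sup_{\lambda'\geq\lambda}\,\max_{\xi\in K}\|e(\xi,\lambda')\|_{C^0}^{1/2}
\]
is continuous and positive, decays faster than every power of $\lambda$, and satisfies $|e(\xi,\lambda)|\leq a(\lambda)^2$.
For a large constant $\lambda_*$ put
\[
F(\xi,0)=g,\qquad F(\xi,s)=g+a(\lambda)h_1+a(\lambda)^2h_2\quad\text{with }\lambda=\lambda_*/s\text{ for }s>0.
\]
Each $C^\ell$-norm of $h_1$ and $h_2$ grows at most polynomially in $\lambda$.
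So $F$ is continuous at $s=0$, and it consists of metrics if $\lambda_*$ is large.
Properties (a) and (b) have been shown.
On $Y$, \eqref{taylor} and \eqref{second} give, for some fixed $N$,
\[
\scal_F-\scal_g\geq ae+c'a^2-O(a^3\lambda^N)\geq a^2\bigl(c'-O(a\lambda^N)\bigr),
\]
which is positive if $\lambda_*$ is large.
Outside $Y$, \eqref{edge} applies.
This proves (c).
\end{proof}

\subsection{A two-stage deformation scheme}
\begin{definition}\label{exceptional}
Let $g\in\RR_{\geq\sigma}(M)$ and let $k$ be a tensor on $\dM$ with $\bar k\leq H_g$.
A connected open set $U\subset M$ is \emph{exceptional} for $(g,k)$ if all of the following hold:
\begin{enumerate}
\item[(E1)] $\scal_g=\sigma$ on $U$;
\item[(E2)] $H_g=\bar k$ on $U\cap\dM$;
\item[(E3)] $U$ carries a static potential $u\geq0$, $u\not\equiv0$.
\end{enumerate}
\end{definition}
In particular, $U$ can only be exceptional if $\sigma$ is constant on $U$.
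We make the following assumption in Proposition~\ref{strict} and Theorem~\ref{main}.
\begin{enumerate}
\item[(A)] The map $g\colon K\to\RR_{\geq\sigma}(M)$ is continuous, and $k$ is a continuous family of tensors on $\dM$ with $\bar k(\xi)\leq H_{g(\xi)}$.
The set $\UU$ is an open neighbourhood of $\dM$ whose components all meet $\dM$.
No component of $\UU$ is exceptional for any $(g(\xi),k(\xi))$.
\end{enumerate}

The first stage makes the scalar curvature inequality strict.

\begin{proposition}\label{strict}
Assume \textup{(A)} and let $\Gamma>1$.
Then there is a continuous map $G\colon K\times[0,1]\to\RR_{\geq\sigma}(M)$ such that for all $\xi$ and $s$:
\begin{enumerate}
\item[(a)] $G(\xi,0)=g(\xi)$, $G(\xi,s)_0=g(\xi)_0$, and $G(\xi,s)=g(\xi)$ on $M\setminus\UU$;
\item[(b)] $H_{G(\xi,s)}\geq\bar k(\xi)$, and $\II_{G(\xi,s)}=\II_{g(\xi)}$ wherever $H_{g(\xi)}=\bar k(\xi)$;
\item[(c)] $\scal_{G(\xi,s)}-\sigma\geq\frac12(\scal_{g(\xi)}-\sigma)$, and no component of $\UU$ is exceptional for $(G(\xi,s),k(\xi))$;
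\item[(d)] $\scal_{G(\xi,1)}>\sigma$ on $\UU$;
\item[(e)] $\Gamma^{-1}g(\xi)\leq G(\xi,s)\leq\Gamma g(\xi)$.
\end{enumerate}
\end{proposition}
\begin{proof}
A \emph{move} is a continuous deformation $F(\xi,s)$, $s\in[0,1]$, of a family of metrics which is supported in a compact subset of $\UU$.
Replacing $s$ by a small multiple of $s$ makes a move arbitrarily small in any given $C^\ell$-norm.
Replacing $s$ by $\tau(\xi)s$, for a continuous $\tau\colon K\to[0,1]$, \emph{localises} it to $\supp\tau$.

Fix a component $U$ of $\UU$.
In each step, $f$ denotes the family obtained so far, and barriers refer to $\GG=f(K)$.

\smallskip
\emph{Step 1: The non-static parameters.}
Let $K'$ be the compact set of those $\xi$ for which (E1) and (E2) hold on $U$.
For these parameters (E3) fails.
Fix a ball $S\subset U$ as in Proposition~\ref{alternative}, and let $V$ consist of the compactly supported tensors on $U$ whose $1$-jet vanishes along $\dM$.
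Then alternative (a) holds for each $\xi\in K'$, and the same data work for nearby parameters.

We obtain finitely many open sets $O_i\subset K$ covering $K'$, together with data $(Z_i,w_i,h_i)$.
For $\xi\in O_i$, the function $E_{f(\xi)}(w_i)+L_{f(\xi)}h_i$ is positive on $Z_i\supset\cl(S)$, and it is non-negative elsewhere by Lemma~\ref{conformal}.
Choose continuous functions $\tau_i\geq0$ supported in $O_i$ with $\sum\tau_i=1$ on a compact neighbourhood $K''$ of $K'$.
Let $Z=\bigcup Z_i$, and let $w_*$ be an $S$-barrier that is strict on $Z\setminus S$.
Put
\[
w=\sum\tau_iw_i+\varepsilon w_*,\qquad h=\sum\tau_ih_i.
\]
For small $\varepsilon>0$ we have $E_f(w)+L_fh>0$ on $K''\times Z$.
Hence, for $\xi\in K''$ and small $s>0$, the metric $f^{sw}+sh$ has larger scalar curvature than $f$ on $Z$.
Outside $Z$, its scalar curvature is at least that of $f$ by Lemma~\ref{conformal}.

We localise this move by a function that is supported in $K''$ and equals $1$ on $K'$.
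It keeps the $1$-jet along $\dM$.
Afterwards, (E1) or (E2) fails on $U$ for every $\xi$.

\smallskip
\emph{Step 2: The parameters with excess mean curvature.}
Now let $K'$ be the compact set of parameters for which (E1) still holds.
Each of them has $H_f>\bar k$ somewhere on $U\cap\dM$.
Choose finitely many continuous functions $\tau_i\colon K\to[0,1]$ with $\sum\tau_i>0$ on $K'$, and compact neighbourhoods $B_i\subset U$ of points $p_i\in\dM$, such that
\begin{equation}\label{excess}
H_f>\bar k\qquad\text{on }\supp\tau_i\times(B_i\cap\dM)\text{ for all }i.
\end{equation}
For $i=1,2,\dots$ in turn, apply Proposition~\ref{corrugation} to the current family with $p_i$ and $B_i$, and localise by $\tau_i$.
Make each move so small that \eqref{excess} persists during it.
The scalar curvature never decreases, and $\II$ changes only on the sets in \eqref{excess}.
Afterwards, (E1) fails on $U$ for every $\xi$.

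\smallskip
\emph{Step 3: Spreading the surplus.}
Let $Z\subset U$ be compact and let $\delta\in(0,1)$.
Choose a finite partition of unity $(\tau_i)$ on $K$ and relatively compact balls $S_i$ in $U$ such that $\scal_f>\sigma$ on the compact set $N=\bigcup_i\supp\tau_i\times\cl(S_i)$.
Let $w_i$ be an $S_i$-barrier that is strict on $Z\setminus S_i$, and put $w=\sum\tau_iw_i$.
Outside $N$ we have $\Delta_fw\geq\Lambda w$, with strict inequality on $(K\times Z)\setminus N$.
Using Lemma~\ref{conformal} outside $N$ and continuity on $N$, we find for all small $s>0$ that
\[
\scal_{f^{sw}}-\sigma\geq(1-\delta)(\scal_f-\sigma)\quad\text{on }K\times M,\qquad\scal_{f^{sw}}>\sigma\quad\text{on }K\times Z.
\]
This move also keeps the $1$-jet along $\dM$.

\smallskip
\emph{Step 4: Iteration.}
For each of the countably many components $U$, perform Steps 1 and 2, followed by Step 3 for each member of a compact exhaustion of $U$.
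Arrange all these moves in one sequence.
Choose the $j$-th move so small that it changes the metric by at most $2^{-j}$ in the $C^j$-norm of a fixed background metric, and by at most $2^{-j}(1-\Gamma^{-1})g(\xi)$ as a bilinear form.
Choose the numbers $\delta$ so that the product of all factors $1-\delta$ is at least $\frac12$.

Run the $j$-th move during the time interval $[1-2^{1-j},1-2^{-j}]$.
The concatenation extends continuously to $s=1$ and satisfies (a), (b) and (e).
Once $\scal-\sigma$ is positive at a point, it never falls below half of that value.
This gives (d) and the inequality in (c).
Finally, on each component of $\UU$, the metric $G(\xi,s)$ either equals $g(\xi)$ or violates (E1).
So no component becomes exceptional.
\end{proof}

For $C\in C^\infty(\dM)$, a metric is called \emph{$C$-normal} if $g_t=g_0-2t\,\II_g-Ct^2g_0$ near $\dM$.
The second stage is the following known result.

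\begin{theorem}[{Frerichs \cite[Thm.~3.17]{F1}}]\label{frerichs}
Let $\sigma'\colon M\to\mathbb R$ and $g\colon K\to\RR_{>\sigma'}(M)$ be continuous, and let $k$ be a continuous family of tensors on $\dM$ with $\bar k\leq H_g$.
There is a positive $C_0\in C^\infty(\dM)$ such that, for every smooth $C\geq C_0$ and every neighbourhood $\UU'$ of $\dM$, there is a continuous map $f\colon K\times[0,1]\to\RR_{>\sigma'}(M)$ with the following properties.
\begin{enumerate}
\item[$\triangleright$] $f(\xi,0)=g(\xi)$, and $f(\xi,1)$ is $C$-normal with second fundamental form $k(\xi)$.
\item[$\triangleright$] $f(\xi,s)_0=g(\xi)_0$, and $\II_{f(\xi,s)}$ is a convex combination of $\II_{g(\xi)}$ and $k(\xi)$.
\item[$\triangleright$] $f(\xi,s)$ equals $g(\xi)$ on $M\setminus\UU'$, is quasi-isometric to $g(\xi)$ via the identity, and is complete if $g(\xi)$ is.
\end{enumerate}
If $K$ is a point and $\Gamma>1$, one can arrange $\Gamma^{-1}g\leq f\leq\Gamma g$.
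\end{theorem}
The last sentence is established in \cite[Rem.~3.9 and proof of Prop.~3.16]{F1}.
Combining the two stages gives the main theorem.

\begin{theorem}\label{main}
Assume \textup{(A)}.
Then there is a positive $C_0\in C^\infty(\dM)$ such that for every smooth $C\geq C_0$ there is a continuous map
\[
f\colon K\times[0,1]\to\RR_{\geq\sigma}(M)
\]
with the following properties for all $\xi$ and $s$:
\begin{enumerate}
\item[(a)] $f(\xi,0)=g(\xi)$;
\item[(b)] $f(\xi,1)$ is $C$-normal, $\II_{f(\xi,1)}=k(\xi)$, and $\scal_{f(\xi,1)}>\sigma$ on $\UU$;
\item[(c)] $f(\xi,s)_0=g(\xi)_0$;
\item[(d)] $H_{f(\xi,s)}\geq\bar k(\xi)$, and $\II_{f(\xi,s)}=k(\xi)$ wherever $\II_{g(\xi)}=k(\xi)$;
\item[(e)] $\scal_{f(\xi,s)}>\sigma$ wherever $\scal_{g(\xi)}>\sigma$, and no component of $\UU$ is exceptional for $(f(\xi,s),k(\xi))$;
\item[(f)] $f(\xi,s)=g(\xi)$ on $M\setminus\UU$;
\item[(g)] $f(\xi,s)$ is quasi-isometric to $g(\xi)$ via the identity, and it is complete if $g(\xi)$ is.
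\end{enumerate}
If $K$ is a point and $\Gamma>1$ is given in advance, one can arrange $\Gamma^{-1}g\leq f\leq\Gamma g$.
\end{theorem}
\begin{proof}
Let $G$ be as in Proposition~\ref{strict}.
Choose a neighbourhood $\UU'$ of $\dM$ with $\cl(\UU')\subset\UU$.
Choose a continuous function $\sigma'\leq\sigma$ with $\sigma'=\sigma$ on $\UU'$ and $\sigma'<\sigma$ on $M\setminus\UU$.
Then $G(\xi,1)\in\RR_{>\sigma'}(M)$, so Theorem~\ref{frerichs} applies to $G(\cdot,1)$, $k$ and $\UU'$.
The resulting metrics have $\scal>\sigma$ on $\UU'$ and agree with $G(\xi,1)$ elsewhere.
Thus they have $\scal\geq\sigma$ on $M$ and $\scal>\sigma$ on $\UU$.
The concatenation of the two homotopies satisfies (a)--(g).
For the last assertion, use $\sqrt\Gamma$ in both stages.
\end{proof}

\begin{remark}
During the first stage, $\II$ may leave the segment from $\II_g$ to $k$, and $C_0$ may depend on $\UU$.
If $\scal_g>\sigma$ on $M$, the first stage can be skipped, and one is back at Theorem~\ref{frerichs}.
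\end{remark}

\subsection{Releasing the boundary metric}
We treat doubling and gluing together.
Let $\iota$ be a smooth involution of $\dM$, and let $\eta\in C^\infty(\dM)$.
Assume that $\eta$ and $\sigma|_\dM$ are $\iota$-invariant.
Call $g\in\RR_{\geq\sigma}(M)$ \emph{compatible} if
\[
\iota^*g_0=g_0\qquad\text{and}\qquad H_g+\iota^*H_g\geq2\eta.
\]
Call $g$ \emph{$\iota$-smooth} if $\iota^*g_0^{(\ell)}=(-1)^\ell g_0^{(\ell)}$ for all $\ell\geq0$.
For $\iota=\id$, this is the doubling property.
For a free involution, it says that $g$ descends to a smooth metric on $M/\iota$, with the smooth structure defined by its geodesic collar.

\begin{theorem}\label{free}
Let $g$ be compatible, let $\UU$ be a neighbourhood of $\dM$, and let $\Gamma>1$.
Then there is a continuous path $f(s)$, $s\in[0,1]$, of compatible metrics such that:
\begin{enumerate}
\item[(a)] $f(0)=g$, $f(s)=g$ on $M\setminus\UU$, and $\Gamma^{-1}g\leq f(s)\leq\Gamma g$;
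\item[(b)] $\II_{f(1)}+\iota^*\II_{f(1)}=2\eta f(1)_0$, and $f(1)$ is $\iota$-smooth if $\eta=0$;
\item[(c)] near each component of $\dM$, either $f(1)=g$ or $\scal_{f(1)}>\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Shrink $\UU$ to an open geodesic collar, so that its components $\UU_\Sigma$ correspond to the components $\Sigma$ of $\dM$.
Fix $\Sigma$, and put $\hat\Sigma=\Sigma\cup\iota\Sigma$ and $U=\UU_\Sigma\cup\UU_{\iota\Sigma}$.

\smallskip
\emph{Claim.}
Either $g$ already satisfies (b) along $\hat\Sigma$, or an arbitrarily small deformation through compatible metrics, compactly supported in $U$, achieves
\begin{equation}\label{jump}
H+\iota^*H>2\eta\quad\text{at some point of }\Sigma.
\end{equation}

We may assume that $H_g+\iota^*H_g=2\eta$ on $\hat\Sigma$.
Suppose first that $\scal_g>\sigma$ at some $p\in\hat\Sigma$.
Let $\beta\geq0$ be a bump function at $p$ supported in $U\cap\{\scal_g>\sigma\}$.
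For small $s>0$, the metric $g-s\beta tg_0$ is compatible and has mean curvature $H_g+s\beta/2$.
So it satisfies \eqref{jump}.

It remains to consider the case $\scal_g=\sigma$ on $\hat\Sigma$.
Apply Proposition~\ref{alternative} with $\GG=\{g\}$, with $Z_0$ a point of $\Sigma$, and with the space $V$ of compactly supported tensors $h$ on $U$ such that
\[
\iota^*h^\TT=h^\TT\qquad\text{and}\qquad H_g'h+\iota^*H_g'h=0\qquad\text{on }\hat\Sigma.
\]

\smallskip
\emph{Alternative \textup{(a)}.}
Put $F(s)=g^{sw}+sh$.
Its boundary metric is $\iota$-invariant, and
\[
H_{F(s)}=H_g+sH_g'h+e(s),
\]
where $e(s)=O(s^2)$ in every $C^\ell$-norm and $e(s)$ is supported in $\supp h\cap\dM$.
Let $N(s)$ be the restriction of $|\dd t|_{F(s)}$ to $\dM$.
Adding a tensor $tT$ to $F(s)$ keeps the boundary metric and changes $\II$ by $-\frac12N(s)T^\TT$.
Therefore, for a cut-off $\psi(t)$ with $\psi(0)=1$, the metric
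\[
\tilde F(s)=F(s)+2t\psi(t)N(s)^{-1}e(s)F(s)_0
\]
has mean curvature exactly $H_g+sH_g'h$.
The correction is $O(s^2)$, and it is supported in $Z$ if $\psi$ has small support.
Thus, for small $s>0$, we have $\scal_{\tilde F(s)}>\scal_g$ on $Z$.
Outside $Z$ we have $\scal_{\tilde F(s)}\geq\scal_g$ by Lemma~\ref{conformal}.
So $\tilde F(s)$ is compatible and has $\scal>\sigma$ at a point of $\Sigma$.
This is the case treated above.

\smallskip
\emph{Alternative \textup{(b)}.}
The boundary data $h^\TT$ and $H_g'h$ can be prescribed independently, by using tensors of the form $\psi(t)(q+t\phi g_0)$ with a tensor $q$ and a function $\phi$ on $\hat\Sigma$.
Since $\iota$ is an isometry of $g_0$, formula \eqref{green} yields
\begin{equation}\label{match}
\iota^*u=u\qquad\text{and}\qquad u(\II_g+\iota^*\II_g)+(\dot u+\iota^*\dot u)g_0=0\qquad\text{on }\hat\Sigma.
\end{equation}
Suppose that $u(p)=0$ for some $p\in\hat\Sigma$.
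Then $u$ attains its minimum at $p$ and at $\iota p$, so its tangential derivatives vanish there.
The numbers $\dot u(p)$ and $\dot u(\iota p)$ are non-negative and have sum zero by \eqref{match}.
Hence the $1$-jet of $u$ vanishes at both points, which forces $u\equiv0$ on $U$.
This contradiction shows that $u>0$ on $\hat\Sigma$.
Taking the trace in \eqref{match}, we conclude that
\[
\dot u+\iota^*\dot u=-2\eta u\qquad\text{and}\qquad\II_g+\iota^*\II_g=2\eta g_0.
\]

Now let $\eta=0$.
The function $\kappa=\scal_g/(n-1)$ is locally constant on $U$.
It is constant, because $\scal_g=\sigma$ on $\hat\Sigma$ and $\sigma|_\dM$ is invariant.
Near $\hat\Sigma$, the tangential part and the trace of \eqref{static} read
\begin{align*}
\ddot g&=2\Ric_{g_t}+\dot g\,g_t^{-1}\dot g-\tfrac12\tr_{g_t}(\dot g)\,\dot g-2\kappa g_t-u^{-1}\bigl(2\nabla^2_{g_t}u+\dot u\,\dot g\bigr),\\
\ddot u&=-\tfrac12\tr_{g_t}(\dot g)\,\dot u-\Delta_{g_t}u-\kappa u.
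\end{align*}
By induction, this system determines all $t$-derivatives of $(g_t,u)$ at $t=0$ from the data $(g_0,\dot g_0,u,\dot u)$.
It is invariant under pull-back by $\iota$ combined with $t\mapsto-t$, and we have just shown that the data are invariant too.
So $g$ is $\iota$-smooth along $\hat\Sigma$.
This proves the claim.

\smallskip
Perform the deformations of the claim for all pairs $\{\Sigma,\iota\Sigma\}$ that do not already satisfy (b).
Choose them summably small, as in Step 4 of Proposition~\ref{strict}, and call the result $g'$.
Remove from $M$ the boundary components that already satisfy (b), and remove their collars from $\UU$.
On the remaining boundary put
\[
k=\tfrac12(\II_{g'}-\iota^*\II_{g'})+\eta g_0'.
\]
Then $H_{g'}-\bar k=\frac12(H_{g'}+\iota^*H_{g'})-\eta\geq0$.
By \eqref{jump}, this function is positive somewhere on each remaining component, so (A) holds.

Apply Theorem~\ref{main} to $g'$ with $C=C_0+\iota^*C_0$.
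The resulting metrics equal $g$ near the removed components, so they extend to $M$.
They are compatible by Theorem~\ref{main}(c) and (d), since $k+\iota^*k=2\eta g_0'$.
Near the remaining boundary, the final metric has $\scal>\sigma$ and equals
\[
\dd t^2+g_0'-2tk-Ct^2g_0'.
\]
This gives (b) and (c).
The bounds in (a) follow by using $\sqrt\Gamma$ in both stages.
\end{proof}

\section{Applications}
\subsection{Doubling and gluing}
\begin{corollary}\label{glue}
Let $\Gamma>1$.
\begin{enumerate}
\item[(a)] Every $g\in\RR_{\geq\sigma}(M)$ with $H_g\geq0$ can be deformed through such metrics to a doubling metric.
\item[(b)] Let $(M_1,g_1)$ and $(M_2,g_2)$ be glued along an isometry of their boundaries, with $H_{g_1}+H_{g_2}\geq0$.
Let $\sigma$ be continuous on $M_1\cup M_2$, and assume $\scal_{g_i}\geq\sigma$ for $i=1,2$.
Then $g=g_1\cup g_2$ can be replaced by a metric with $\scal\geq\sigma$ that is smooth for the structure defined by its geodesic collars.
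\end{enumerate}
In both cases the new metrics agree with $g$ outside any prescribed neighbourhood of the boundary, and they lie between $\Gamma^{-1}g$ and $\Gamma g$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{free} with $\eta=0$.
For (a), take $\iota=\id$.
For (b), take $M=M_1\sqcup M_2$ and let $\iota$ exchange the two boundaries.
\end{proof}

\subsection{The exceptional case}
\begin{corollary}\label{counter}
Let $n\geq3$, and let $g$ be a flat product metric on $M=T^{n-1}\times[0,1]$.
Let $k\not\equiv0$ be a trace-free tensor on $\dM$, so that $\scal_g=0$ and $\bar k=H_g=0$.
Then $M$ has no metric $f$ with $\scal_f\geq0$, $f_0=g_0$ and $\II_f=k$.
In particular, the exception in Theorem~\ref{main} cannot be omitted.
\end{corollary}
\begin{proof}
Such a metric would have $H_f=0$.
Theorem~\ref{free} deforms it to a doubling metric $f'$ with $\scal\geq0$.
The double of $M$ is $T^n$, and every metric with $\scal\geq0$ on $T^n$ is flat \cite{GL}.
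By Theorem~\ref{free}(c), it follows that $f'=f$ near $\dM$.
Hence $k=\II_{f'}=0$, a contradiction.
\end{proof}

\begin{remark}\label{both}
Not every exceptional metric is obstructed.
The round hemisphere is exceptional for $\sigma=n(n-1)$, $k=0$ and $\UU=M$.
For $n\geq3$, the proof of \cite[Thm.~4]{BMN} deforms it, with fixed boundary metric, into metrics with $\scal>\sigma$ and $H>0$.
Theorem~\ref{frerichs} then applies.
\end{remark}

\subsection{Spaces of metrics}
\begin{corollary}\label{spaces}
Let $M$ be connected.
Fix a metric $\gamma$ and a tensor $k$ on $\dM$.
Then the inclusion
\[
\{g\in\RR_{>\sigma}(M):g_0=\gamma,\ \II_g=k\}\hookrightarrow\{g\in\RR_{\geq\sigma}(M):g_0=\gamma,\ H_g\geq\bar k,\ M\text{ is not exceptional for }(g,k)\}
\]
is a weak homotopy equivalence.
If $\sigma$ is not constant, the last condition on the right holds automatically.
\end{corollary}
\begin{proof}
Let $m\geq0$, and consider a map from the disc $D^m$ to the larger space that sends $\partial D^m$ to the smaller one.
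Apply Theorem~\ref{main} with $K=D^m$ and $\UU=M$.
By (c), (d) and (e), the resulting homotopy is a homotopy of maps of pairs.
By (b), it ends in the smaller space.
\end{proof}

\subsection{The Geroch conjecture with boundary}
The generalised Geroch conjecture in dimension $n$ asserts the following for every $n$-manifold $N$ without boundary: $N\#T^n$ has no complete metric with $\scal>0$, and each of its complete metrics with $\scal\geq0$ is flat.
It holds, in particular, for $n\leq7$ by Chodosh-Li \cite[Thm.~3]{CL}.

\begin{corollary}\label{geroch}
Suppose that the generalised Geroch conjecture holds in dimension $n\geq2$.
Let $M$ be any connected $n$-manifold with non-empty boundary.
Then the interior connected sum $M\#T^n$ has no complete metric with $\scal\geq0$ and $H\geq0$.
\end{corollary}
\begin{proof}
Otherwise, Corollary~\ref{glue}(a) gives a complete doubling metric with $\scal\geq0$.
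Its double is complete by \cite[Thm.~2.2]{F1}.
It is a metric on $\mathsf DM\#T^n\#T^n$, where $\mathsf DM$ is the double of $M$, so it is flat.
By Bieberbach's theorem, the fundamental group of this manifold is virtually abelian.
But collapsing onto $T^n\vee T^n$ maps this group onto $\mathbb Z^n*\mathbb Z^n$, which is not virtually abelian.
\end{proof}

\end{document}
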